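# Diffusion approximation for linear transport with a curved asymmetric interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle in $\mathbb R^d$, $d\ge2$, that flies along straight lines and is scattered isotropically, with mean free path of order $\varepsilon$. On a smooth closed hypersurface it is reflected, transmitted or killed according to a kernel that may depend on the point of impact, on the direction and on $\varepsilon$. No reciprocity, irreducibility or non-degeneracy is assumed. We prove that the law of the particle is within $C\varepsilon^\gamma$, $\gamma<1/6$, in total variation, of the law of an explicit *obliquely reflected Brownian motion that changes sides and is killed at the interface*. The constant is uniform in the kernel. Skew, snapping out and minimal Brownian motions follow as limits. In the absence of killing, the skewness and a tangential drift along the interface are expressed through Chandrasekhar's function.

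## 1. Introduction

This paper concerns the following motion in $\mathbb R^d$, $d\ge2$. A particle moves along a straight line and, at Poisson times, picks a new direction uniformly at random. A smooth closed hypersurface $\Gamma$ separates two media, $\Omega_+$ and $\Omega_-$. A particle that reaches $x\in\Gamma$ with direction $v$ leaves, on one side or the other, with a direction of law $R(x;v,\cdot)$. With the remaining probability it is killed. We ask what survives of this rule when the mean free path, of order $\varepsilon$, tends to zero.

Bobrowski and Komorowski [5] treated a particle on the line with two velocities, where the rule consists of four numbers. They obtained a skew Brownian motion when there is no killing, and a minimal Brownian motion when killing is effective. In higher dimensions the rule is an infinite-dimensional object. Moreover, one interface may be permeable in some places and reflecting, absorbing or one-way in others.

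After the processes are introduced in Section 2, we state our main result, Theorem 3.1. It says that a single condition describes all these situations:
$$\varepsilon\,\beta_s\cdot\nabla u_s=a_s(u_s-u_{-s})+k_su_s\quad\text{on }\Gamma,\qquad s=\pm. \tag{1.1}$$
Here $u_s$ solves a heat equation in $\Omega_s$. The vector fields $\beta_s$ and the functions $a_s,k_s\ge0$ are computed from $R$. We assume only that $R$ is $C^2$ in $x$ and does not favour tangential emission. The kernel may be singular, and merely measurable in $v$. The coefficients $a_s,k_s$ may vanish on arbitrary closed sets. The proof occupies Section 4.

In Section 5 we let $\varepsilon\to0$ for a permeable interface without killing. The limit is a skew Brownian motion with a tangential drift carried by $\Gamma$. In contrast to [5], its skewness is not determined by the transmission probabilities. The obliqueness obeys a sharp universal bound, equal to $60^\circ$ when $d=3$. Section 6 treats rare crossings, effective killing and absorbing patches.

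Diffusion limits with a one-sided boundary go back to [2, 4]. The difficulties caused by curvature and grazing directions are the subject of [18, 21]. Costantini [8] and Costantini and Kurtz [9] showed that reflection laws at a wall can produce oblique reflection in the limit. For two-sided interfaces, Bal and Ryzhik [1], and Jin, Liao and Yang [14] in planar symmetry, derived transmission conditions for wave energy by boundary layer analysis; Chandrasekhar's function already appears there. One-dimensional phonon models with an absorbing interface are studied in [3]. For lattice walks with a flat membrane, Bogdanskii, Pavlyukevich and Pilipenko [6] found skewness and tangential drift by averaging over the chain of visits to the membrane, following [13]. We use this idea too. To our knowledge, no diffusion approximation was known for a general kernel on a curved two-sided interface, even for a fixed kernel that is permeable everywhere.

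There are two main obstacles. Without reciprocity no invariant density is at hand, so the usual energy estimates are unavailable. Also, solutions of (1.1) have no regularity uniform in $\varepsilon$. We show that they are nevertheless regular on the scale $\varepsilon^{1/3}$, however large the coupling is (Proposition 4.1). We then use a perturbed test function, evaluated at scattering times only, which avoids differentiating the boundary layer in the direction variable. Where the layer is large, the particle is likely to be killed, and so such places are seldom visited.

Throughout, $\mathbb S$ is the unit sphere, $dv$ is its uniform probability measure, and $\|\cdot\|$ is the total variation norm. For a measure $\nu$ we write $\nu f=\int f\,d\nu$. Kernels act on functions from the left and on measures from the right.

## 2. Processes featured in the model

### 2.1. The kinetic process

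Let $\Gamma$ be a compact smooth hypersurface without boundary. We assume that it is the common boundary of two disjoint open sets $\Omega_\pm$ whose union is $\mathbb R^d\setminus\Gamma$. Let $n_s$ be the unit normal pointing into $\Omega_s$, and fix $\sigma_\pm,l_\pm>0$.

In $\Omega_s$ the particle $(X^\varepsilon_t,V^\varepsilon_t)$ moves in the direction $V^\varepsilon_t\in\mathbb S$ with speed $\sigma_sl_s/\varepsilon$. It is scattered at rate $\sigma_s/\varepsilon^2$. Thus its mean free path is $\varepsilon l_s$, and we put $D_s=\sigma_sl_s^2/d$.

At $x\in\Gamma$, let $I_s=\{v\cdot n_s<0\}$ be the directions incoming from side $s$, and $O_s=\{v'\cdot n_s>0\}$ the directions outgoing into side $s$. We write $\mu=|v\cdot n_s|$ and $\mu'=|v'\cdot n_s|$. The interface is a sub-Markov kernel $R(x;v,dv')$ from $I=I_+\cup I_-$ to $O=O_+\cup O_-$. A particle that hits $\Gamma$ tangentially, or infinitely often in finite time, is removed. The proof will show that this convention is immaterial.

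Cover $\Gamma$ by finitely many open patches, each with a smooth orthonormal frame whose last vector is $n_+$. Directions at different points of a patch are compared through their coordinates in the frame. We assume that, for some $K$:

**(A1)** In each frame, $x\mapsto R(x;\cdot,\cdot)$ is a $C^2$ map, of $C^2$ norm at most $K$, into the bounded operators on bounded Borel functions.

**(A2)** $\int_I R(x;v,\{\mu'\le\eta\})\,\mu\,dv\le K\eta^2$ for all $x\in\Gamma$ and $\eta>0$.

These conditions hold for specular reflection, backward reflection, Lambert's law and the Snell–Fresnel law. They also hold for mixtures of these laws with killing, with arbitrary $C^2$ weights.

### 2.2. The half-space without interface

Consider a half-space with unit mean free path. The heights of successive scatterings form a symmetric random walk with steps $\tau v_d$, where $\tau$ is a standard exponential variable. The steps have variance $2/d$ and density
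$$\kappa(y)=\tfrac12\int_{\mathbb S}\mu^{-1}e^{-|y|/\mu}\,dv .$$
Let $\mathcal U$ be the renewal measure of the ladder heights, including its unit atom at $0$. Chandrasekhar's function is
$$H(\mu)=\int e^{-y/\mu}\,\mathcal U(dy),\qquad\mu>0.$$
It satisfies $1\le H(\mu)\le C(1+\mu)$ and $H(0+)=1$.

Let $\Lambda(z,\cdot)$ be the law of the direction in which a particle, just scattered at height $z$, first reaches the boundary. The next lemma is classical, see [7, 10]. We include its short proof.

**Lemma 2.1.** *We have $\|\Lambda(z)-\lambda\|\le Ce^{-cz}$, where $\lambda(dv)=\sqrt d\,\mu H(\mu)\,dv$ on the incoming hemisphere. For every $\mu'>0$,*
$$\int_0^\infty e^{-\tau}\Lambda(\tau\mu',dv)\,d\tau=\frac{\mu H(\mu)H(\mu')}{\mu+\mu'}\,dv. \tag{2.1}$$

*Proof.* The directions in which the levels $\lfloor z\rfloor,\dots,1,0$ are first crossed form a homogeneous Markov chain. After a crossing, the particle is scattered within distance $1/2$ with probability $1-e^{-1/2}$, and may then fly straight to the next level. So the transition kernel dominates $(1-e^{-1/2})e^{-1/\mu}dv$. Doeblin's theorem gives exponential convergence to some $\lambda$.

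Decomposing the walk at its minimum gives
$$\Lambda(z,dv)=H(\mu)\int_{[0,z]}e^{-(z-y)/\mu}\,\mathcal U(dy)\,dv,$$
and (2.1) follows by integration. By Spitzer's formula [11, Section XVIII.5], the mean ladder height of a symmetric continuous walk is its standard deviation divided by $\sqrt2$, here $1/\sqrt d$. Hence $H(\mu')/\mu'\to\sqrt d$ as $\mu'\to\infty$, and this limit in (2.1) identifies $\lambda$. ∎

We use these objects in the two tangent half-spaces at $x\in\Gamma$, writing $\Lambda_s,\lambda_s$ for the measures on $I_s$. For $v'\in O_s$, (2.1) is the law $A(v',dv)$ on $I_s$ of the direction of return. In frame coordinates, $\Lambda_s$, $\lambda_s$ and $A$ depend neither on $x$ nor on the frame.

### 2.3. The effective diffusion

By Lemma 2.1, $A(v',\cdot)\ge\delta\lambda_s$ for $v'\in O_s$, where $\delta=1/(2\sqrt d)$. As in Nummelin's splitting [17], let
$$A'(v',\cdot)=A(v',\cdot)-\delta\lambda_s,\qquad G=\sum_{n\ge0}(RA')^n .$$
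The series converges because $A'1=1-\delta$. For fixed $x\in\Gamma$ and $r=\pm$, define the following functions on $I$:
$$P_r=\delta\,GR1_{O_r},\qquad k=G(1-R1),\qquad B_r=Gj_r,$$
$$j_r(v)=l_r\Big(\int_{O_r}v'R(v,dv')-v1_{I_r}(v)\Big).$$
Since $(\mathrm{Id}-RA')1=(1-R1)+\delta R1$, we have $P_++P_-+k=1$. Put $a=P_{-s}$ on $I_s$, and
$$a_s=\lambda_sa,\qquad k_s=\lambda_sk,\qquad b_{sr}=\lambda_sB_r\in\mathbb R^d .$$

These quantities describe one regeneration cycle of the chain of hits, begun on side $s$. The cycle ends on the other side with probability $a_s$, and in death with probability $k_s$. The vector $b_{sr}$ is the mean push received on side $r$. Finally, let
$$\chi_s=\frac{b_{-s,s}}{a_{-s}+\varepsilon^{2/3}},\qquad \beta_s=b_{ss}+(a_s+k_s)\chi_s. \tag{2.2}$$

We shall often use Glaeser's inequality [12]. A non-negative function $\varphi$ with bounded $C^2$ norm satisfies $|\nabla\varphi|\le C\sqrt\varphi$ at a fixed distance from the edge of its patch. Consequently
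$$|\varphi(x')-\varphi(x)|\le C\sqrt{\varphi(x)}\,|x'-x|+C|x'-x|^2. \tag{2.3}$$
By (A1) this applies, uniformly in $v$, to $a$, $k$ and $R(\cdot\,;v,E)$ for any Borel set $E$. It also applies to $a_s$ and $k_s$.

**Lemma 2.2.** *Let $\ell=\varepsilon^{1/3}$. Then $\beta_s\cdot n_s\ge c>0$, and $|\nabla^i\chi_s|+|\nabla^i\beta_s|\le C\ell^{-i}$ for $i=0,1,2$.*

*Proof.* We have $j_r\cdot n_r\ge l_r\mu1_{I_r}$ and $G\ge\mathrm{Id}$, which gives the first claim. Next,
$$|j_r|\le l_r(R1_{O_r}+1_{I_r}),\qquad G1_{I_r}=1_{I_r}+(1-\delta)GR1_{O_r}.$$
Hence $|b_{s,-s}|\le Ca_s$. Glaeser's inequality, applied to $Ca_s$ plus any coordinate of $b_{s,-s}$, gives $|\nabla b_{s,-s}|\le C\sqrt{a_s}$. It remains to differentiate (2.2), where $\varepsilon^{2/3}=\ell^2$. ∎

The *effective diffusion* $Y^\varepsilon$ lives on the disjoint union of $\overline\Omega_+$ and $\overline\Omega_-$. In $\overline\Omega_s$ it is the Brownian motion with generator $D_s\Delta$, reflected by the term $\beta_s\,d\mathcal L_t$, where $\mathcal L$ is the boundary local time; see [16] for the construction. Per unit of local time, it changes side at rate $a_s/\varepsilon$ and is killed at rate $k_s/\varepsilon$.

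For $f\in C_c^\infty(\mathbb R^d\setminus\Gamma)$, the function $u(t,y)=E_yf(Y_t^\varepsilon)$ is the bounded classical solution of $\partial_tu_s=D_s\Delta u_s$ with condition (1.1) and initial value $f$. For fixed $\varepsilon$ the coupling is of lower order, so existence follows from the oblique derivative theory in [15, Chapter IV]. The identification with $E_yf(Y^\varepsilon_t)$ is Itô's formula.

## 3. An approximation theorem: arbitrary interface

Laws below are sub-probability measures, restricted to positions outside $\Gamma$.

**Theorem 3.1.** *Let $\gamma<1/6$ and $T>1$. There is a constant $C$, depending only on $\gamma,T,K,\sigma_\pm,l_\pm$ and on $\Gamma$ with its frames, such that the following holds. For every $\varepsilon\in(0,1)$ and every kernel $R$ satisfying (A1) and (A2),*
$$\big\|P_{x,v}\big((X_t^\varepsilon,V_t^\varepsilon)\in\cdot\,\big)-P_x(Y_t^\varepsilon\in\cdot\,)\otimes dv\big\|\le C\varepsilon^\gamma$$
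*whenever $1/T\le t\le T$, $v\in\mathbb S$ and $\operatorname{dist}(x,\Gamma)\ge\varepsilon^{1/2}$.*

**Remark 3.2.** Since $C$ is uniform in $R$, the kernel may depend on $\varepsilon$. Integrating over the starting point gives an approximation in the $L^1$ sense for every integrable initial density, as in [5]. We do not claim that the exponent $1/6$ is optimal.

## 4. Proof of Theorem 3.1

### 4.1. Regularity of the effective problem

**Proposition 4.1.** *Let $0<\ell\le1$ and $0<\alpha<1$. Assume that $\beta_s\cdot n_s\ge1/K'$ and $|\nabla^i\beta_s|\le K'\ell^{-i}$ for $i\le2$. Assume also that each of the four functions $m=\ell a_\pm/\varepsilon,\ \ell k_\pm/\varepsilon$ satisfies*
$$|\nabla^im|\le K'\ell^{-i}(1+m),\qquad i=1,2 .$$
*Let $u$ solve the heat equations with (1.1), and let $|u|\le1$. For $t,t'\ge\ell^2$ and $y,y'\in\overline\Omega_s$ with $h=|y'-y|+|t'-t|^{1/2}\le\ell$, we have*
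$$|\nabla u|\le C\ell^{-1},\qquad|\nabla u(t',y')-\nabla u(t,y)|\le C\ell^{-1-\alpha}h^\alpha,$$
$$|u(t',y')-u(t,y)-\nabla u(t,y)\cdot(y'-y)|\le C\ell^{-1-\alpha}h^{1+\alpha}.$$
*The constant $C$ depends only on $K',\alpha,D_\pm$ and $\Gamma$, and not on the size of the functions $m$.*

*Proof.* After a parabolic dilation we may take $\ell=1$; the geometry of $\Gamma$ only improves. Away from $\Gamma$ the estimates are standard. Near $\Gamma$ it suffices to bound $u$ locally in $W^{2,1}_p$, since for large $p$ this space embeds in $C^{1+\alpha,(1+\alpha)/2}$. Let $|\cdot|_i$ be the norm of the parabolic Besov trace space of order $i-1/p$.

*Step 1: constant coefficients.* Let $\mathsf u=(\mathsf u_+,\mathsf u_-)\in W^{2,1}_p(\mathbb R\times\mathbb R^d_+)$ satisfy
$$(\partial_t-D_s\Delta+1)\mathsf u_s=F_s,\qquad \mathcal B_0\mathsf u-M_0(\mathsf u+\phi)=g\ \text{ on }\{y_d=0\}.$$
Here $(\mathcal B_0\mathsf u)_s=\beta^0_s\cdot\nabla\mathsf u_s$, with constant vectors $\beta_s^0$ that are bounded and uniformly inward. The constant matrix $M_0$ satisfies $(M_0)_{ss}\ge|(M_0)_{s,-s}|$. We claim that, uniformly in $M_0$,
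$$\|\mathsf u\|_{W^{2,1}_p}\le C\big(\|F\|_p+|g|_1+|\phi|_2\big). \tag{4.1}$$

Subtracting the solution with zero Dirichlet data reduces the claim to $F=0$. The Fourier transform of the trace, in time and in the tangential variables, then satisfies
$$(\mathcal N+M_0)\hat{\mathsf u}=-\hat g-M_0\hat\phi .$$
The matrix $\mathcal N$ is diagonal, with entries
$$\mathcal N_s=\beta^0_{s,d}\big(|\xi|^2+(1+i\omega)/D_s\big)^{1/2}-i\beta^0_{s,\tan}\cdot\xi .$$
With $\langle\omega,\xi\rangle=(1+|\xi|^2+|\omega|)^{1/2}$, we have $\operatorname{Re}\mathcal N_s\ge c\langle\omega,\xi\rangle$. Diagonal dominance shows that $S=(\mathcal N+M_0)^{-1}$ satisfies $|S|\le C\langle\omega,\xi\rangle^{-1}$. Since $\partial S=-S(\partial\mathcal N)S$, induction gives
$$|\partial_\omega^i\partial_\xi^\nu S|\le C_{i,\nu}\langle\omega,\xi\rangle^{-1-2i-|\nu|}.$$
So $S$ is a parabolic symbol of order $-1$, and $SM_0=\mathrm{Id}-S\mathcal N$ is one of order $0$, uniformly in $M_0$. By the anisotropic Mikhlin theorem, $|\mathsf u|_2\le C(|g|_1+|\phi|_2)$. The estimate for the Dirichlet problem now gives (4.1).

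*Step 2: factorisation.* Add $1$ to each of the four functions $m$. Then (1.1) reads $\mathcal Bu=(M-M_1)u$, where $(\mathcal Bu)_s=\beta_s\cdot\nabla u_s$, the matrix $M_1$ is a fixed constant, and
$$M=\begin{pmatrix}m_1+m_2&-m_1\\-m_3&m_3+m_4\end{pmatrix}.$$
Each $m_j$ belongs to the class of positive functions with $|\nabla^im|\le Cm$, $i=1,2$. This class is closed under sums, products and quotients. In particular it contains $\det M=m_1m_4+m_2m_3+m_2m_4$.

Fix $y_0\in\Gamma$. By symmetry we may assume $M_{11}(y_0)\ge M_{22}(y_0)$. Write
$$M=\begin{pmatrix}1&0\\-m_3/M_{11}&1\end{pmatrix}\begin{pmatrix}M_{11}&0\\0&\det M/M_{11}\end{pmatrix}\begin{pmatrix}1&-m_1/M_{11}\\0&1\end{pmatrix}.$$
Near $y_0$ the outer factors are bounded in $C^2$. So are the entries of the middle factor after division by their values at $y_0$. Therefore
$$M=E_1M_0E_2,\qquad M_0=M(y_0),\qquad E_1(y_0)=E_2(y_0)=\mathrm{Id},$$
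where $E_1,E_2$ and their inverses are bounded in $C^2$.

*Step 3: localisation.* Map both sides near $y_0$ to the same half-space by normal coordinates. Put $\mathsf u=\zeta u$, where $\zeta$ is a cut-off function of a parabolic cylinder of small radius $r$. Step 1 applies with
$$\phi=(E_2-\mathrm{Id})\mathsf u,\qquad g=\mathcal B_0\mathsf u-E_1^{-1}\mathcal B\mathsf u+E_1^{-1}\big((\mathcal B\zeta)u-M_1\mathsf u\big),$$
where $\mathcal B_0$ is $\mathcal B$ frozen at $y_0$. The top-order coefficients in $F$, $g$ and $\phi$ are $O(r)$. Hence the right side of (4.1) is at most $Cr\|\mathsf u\|_{W^{2,1}_p}$ plus lower-order norms of $u$, with constants independent of $M_0$. Fix $r$ small and absorb the first term. Interpolation over nested cylinders removes the lower-order norms and leaves a bound by $C\sup|u|$. ∎

From now on $\varepsilon$ is small, and
$$\ell=\varepsilon^{1/3},\qquad L=\log^2(1/\varepsilon).$$
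We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le C_\vartheta\varepsilon^{-\vartheta}B$ for every $\vartheta>0$. Terms that are $O(\varepsilon^n)$ for all $n$, such as $e^{-cL}$, are called *negligible* and are omitted.

By Lemma 2.2 and Glaeser's inequality, Proposition 4.1 applies with this $\ell$. For instance, $m=a_s/\ell^2$ satisfies $\ell|\nabla m|\le C\sqrt m$ and $\ell^2|\nabla^2m|\le C$. For $h\ge\varepsilon$, its last two bounds become $\lesssim\ell^{-2}h$ and $\lesssim\ell^{-2}h^2$.

### 4.2. A single step

For $y\in\Omega_s$ let $z=\operatorname{dist}(y,\Gamma)/(\varepsilon l_s)$ be the *height* of $y$. We call $y$ *near* if $z\le2L$, and *far* otherwise. For $y$ close to $\Gamma$, let $\bar y$ be the closest point of $\Gamma$, and put $v_n=v\cdot n_s(\bar y)$.

A *step* leads from a scattering at $y$, with remaining time $t$, to the next scattering $(t^+,y^+)$. It begins with a flight in a uniform direction $v$, of intended length $\varepsilon l_s\tau$. Let $\mathsf H$ be the event that this flight hits $\Gamma$ transversally within length $\varepsilon l_sL$. On $\mathsf H$, let $(t',x')$ be the remaining time and the place of the hit, and let $v'\in O_r$ be the outgoing direction. The rest of the step has length $\varepsilon l_r\tau'$, where $\tau'$ is a new standard exponential variable.

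A step is *bad* if $\tau>L$, or $\tau'>L$, or the hit is tangential, or $\mu'<\mu_0:=\varepsilon L^3$. We kill the particle at its first bad step. All functions vanish after killing.

Along a ray from a near point, the signed height is $z+\tau v_n+O(\varepsilon\tau^2)$, with derivative $v_n+O(\varepsilon\tau)$. Hence a step that is not bad contains at most one hit, and
$$\begin{aligned}&z^+=z+\tau v_n+O(\varepsilon L^2)&&\text{off }\mathsf H,\\&z^+=\tau'\mu'+O(\varepsilon L^2)\quad\text{and}\quad z+\tau v_n\le C\varepsilon L^2&&\text{on }\mathsf H.\end{aligned}\tag{4.2}$$
From a far point such a step contains no hit, and $z^+\ge L$.

**Lemma 4.2.** *Let $y$ be near. Let $p_y$ be the law, on $\mathsf H$, of the incoming direction read in the frame at $x'$. Let $p^\flat_z=e^{-z/\mu}dv$ on $I_s$.*

1. *$\|p_y-p_z^\flat\|\lesssim\varepsilon$. If $z\ge\varepsilon^{1/2}$, then $|p_y-p_z^\flat|\lesssim\varepsilon z^{-1}dv$ and $p_y\lesssim z^{-1}\lambda_s$.*
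2. *The step is bad with probability $\lesssim\varepsilon$. If $z\ge\varepsilon^{1/2}$, this probability is $\lesssim\varepsilon^2/z$.*
3. *$P(z^+\le h)\lesssim h$ for $\varepsilon^{1/2}\le h\le1$.*

*Proof.* The directions with $|v_n|\le3\mu_0$ have measure $\lesssim\varepsilon$. If $z\ge\varepsilon^{1/2}$, they cause no hit within length $\varepsilon l_sL$.

For $\mu=-v_n\ge\mu_0$ the height is monotone along the ray. A hit occurs after $(z/\mu)(1+O(\varepsilon L/\mu))$ mean free paths, and $|\partial x'/\partial v|\le C\varepsilon L/\mu$. Consider the map sending the coordinates of $v$ in the frame at $\bar y$ to its coordinates in the frame at $x'$. It differs from the identity by $O(\varepsilon L)$, and its derivative differs from the identity by $O(\varepsilon L/\mu)=O(L^{-2})$. So it is a diffeomorphism onto its image. On the set $\{\mu\ge2\mu_0,\ z/\mu\le L/2\}$, the density of $p_y$ is therefore
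$$e^{-z/\mu}\big(1+O(\varepsilon L^2/\mu)\big).$$
On $\{\mu\ge2\mu_0,\ z/\mu>L/2\}$ both densities are negligible. Since $e^{-z/\mu}\le\mu/z$, assertion 1 follows.

By (2.3), for $\eta\ge\varepsilon$,
$$P(\mathsf H,\ \mu'\le\eta)\lesssim\int R(\bar y;v,\{\mu'\le\eta\})\,p_y(dv)+\varepsilon^2 .$$
By assertion 1 and (A2), this is $\lesssim\eta^2/z$ if $z\ge\varepsilon^{1/2}$. For any $z$ it is $\lesssim\eta$, as we see by treating $\mu\le\eta$ and $\mu>\eta$ separately. Taking $\eta=\mu_0$ proves assertion 2.

Finally, $P(\mathsf H,\ \tau'\mu'\le2h)\le E\min(1,2h/\mu')1_{\mathsf H}\lesssim h$. Also $P(|z+\tau v_n|\le2h)\lesssim h$, because $\kappa$ has only a logarithmic singularity. With (4.2) this proves assertion 3. ∎

We also need two properties of $\Lambda$. Let $|w|\lesssim1$ and $z\le L^2$. Then
$$\Lambda(z)|w|\lesssim\min\Big(\int|w|\,dv,\ z^{-1}\lambda|w|\Big). \tag{4.3}$$
If, in addition, $z\le2L$ and $|z_1-z|\lesssim\varepsilon$, then
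$$|\Lambda(z)w-\Lambda(z_1)w|\lesssim\varepsilon,\quad\text{and it is}\ \lesssim\frac\varepsilon z\int|w|\,dv\ \text{ when }z\ge\varepsilon^{1/2}. \tag{4.4}$$

Both follow from the one-step equation
$$\Lambda(z)w=p_z^\flat w+\int_0^\infty\kappa(z-y)\Lambda(y)w\,dy. \tag{4.5}$$
Indeed, $\kappa\le CL$ outside a set of negligible $\kappa$-mass, and $\kappa$ has exponential tails. By (2.1) with $\mu'=2L^2$, we have $\int_0^{2L^2}\Lambda(y)|w|\,dy\lesssim\lambda|w|$. So the last term of (4.5) is $\tilde O(\lambda|w|)$, and (4.3) follows from $e^{-z/\mu}\le\min(1,\mu/z)$. For (4.4), use (4.3), the bound $\int|\kappa(y+h)-\kappa(y)|\,dy\le Ch\log(1/h)$ for small $h$, and $|\partial_ze^{-z/\mu}|\le\min(1/\mu,1/z)$.

We can now describe the action of one step on a boundary layer. Let $w(t,x,v)$, for $x\in\Gamma$ and $v\in I$, satisfy $|w|\lesssim1$ and $\lambda_\pm w=0$. Define
$$\Psi_w(t,y)=\Lambda_s(z)\,w(t,\bar y,\cdot)$$
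for near $y$, and $\Psi_w=0$ for far $y$. By Lemma 2.1 this expression is negligible for $z\ge L$. Let
$$\rho(t,x,v)=\sup\big\{|w(t_1,x_1,v)-w(t,x,v)|:\ |x_1-x|\le\varepsilon L^2,\ |t_1-t|\le\varepsilon^2L^2\big\}.$$
For near $y$, let $\mathcal E(t,y)$ be either of the numbers
$$\varepsilon+\sup_{I_s}\rho,\qquad \frac1z\Big(\varepsilon\int_{I_s}|w|\,dv+\lambda_s\rho+\varepsilon^2\Big), \tag{4.6}$$
evaluated at $(t,\bar y)$. The second choice is allowed only if $z\ge\varepsilon^{1/2}$. For far $y$ let $\mathcal E=0$.

**Lemma 4.3.** *We have*
$$E\Psi_w(t^+,y^+)-\Psi_w(t,y)=E\,1_{\mathsf H}\,(RAw-w)(t',x',v)+\tilde O\big(\mathcal E(t,y)+E\,\mathcal E(t^+,y^+)\big).$$

*Proof.* For far $y$ all terms are negligible, so let $y$ be near. By Lemma 4.2, bad steps contribute $\tilde O(\mathcal E(t,y))$.

By (4.3) and (4.4), we may change the arguments $z^+$ and $(t^+,\overline{y^+})$ of $\Psi_w(t^+,y^+)$ at the cost $\tilde O(\mathcal E(t^+,y^+))$. This holds provided $z^+$ moves by $\tilde O(\varepsilon)$ and the other arguments stay in the neighbourhood that defines $\rho$.

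On $\mathsf H$, (4.2) thus lets us replace $\Psi_w(t^+,y^+)$ by $\Lambda_r(\tau'\mu')w(t',x',\cdot)$. Averaging over $\tau'$ and $v'$ gives $RAw(t',x',v)$.

Off $\mathsf H$, we replace it by $\Lambda_s\big((z+\tau v_n)_+\big)w(t,\bar y,\cdot)$. By (4.2), the complement of $\mathsf H$ differs from $\{z+\tau v_n>0\}$ by an event of probability $\lesssim\varepsilon$. By (4.3), that event contributes $\tilde O(\mathcal E(t,y))$. By (4.5), the contribution of the complement of $\mathsf H$ is therefore $\Psi_w(t,y)-p_z^\flat w(t,\bar y,\cdot)$, up to the stated errors.

Finally, Lemma 4.2(1) allows us to replace $p_z^\flat$ by $p_y$, and then $w(t,\bar y,\cdot)$ by $w(t',x',\cdot)$. Each replacement costs $\tilde O(\mathcal E(t,y))$. ∎

### 4.3. Counting the steps

Start the particle as in Theorem 3.1. Let $(t_n,y_n)$, $n\ge0$, be the remaining times and the places of its scatterings, with heights $z_n$ and sides $s_n$. Apart from a negligible event, $y_0$ is far and $|y_0-x|\lesssim\varepsilon$. Let $N$ be the first $n$ with $t_n\le3\ell^2$, so that $t_N\ge2\ell^2$. Sums below run over the $n<N$ for which the particle is alive.

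The expected number of scatterings in a time interval of length $h\ge\varepsilon^2$ is at most $Ch/\varepsilon^2$. We call $E\Phi(t^+,y^+)-\Phi(t,y)$ the *drift* of a function $\Phi$. By optional stopping, the expected sum of the drifts equals $E\Phi(t_N,y_N)-E\Phi(t_0,y_0)$.

A pair of numbers such as $k_\pm$ is also regarded as a function $k_\bullet$ on $I$ or $O$, equal to $k_s$ on $I_s$ and on $O_s$.

**Lemma 4.4.**

1. *$E\sum1/\max(z_n,\varepsilon^{1/2})\lesssim\varepsilon^{-1}$. In particular, the expected number of near $y_n$ is $\lesssim\varepsilon^{-1}$, and a bad step occurs with probability $\lesssim\varepsilon^{1/2}$.*
2. *$E\sum k_{s_n}(\bar y_n)1_{\{z_n\le2L\}}\lesssim1$.*
3. *$P(\operatorname{dist}(y_N,\Gamma)\le\ell L)\lesssim\varepsilon^{1/3}$.*

*Proof.* Let $\varrho$ be smooth on each $\overline\Omega_s$, positive off $\Gamma$, equal to $\operatorname{dist}(\cdot,\Gamma)$ close to $\Gamma$, and constant outside a ball.

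*Assertion 1.* For $1\le Z\le c/\varepsilon$, let $\varphi$ be the convex $C^1$ function that vanishes on $(-\infty,0]$ and has $\varphi''=1_{(0,Z+1)}$. Consider $\varphi(\varrho/(\varepsilon l_s))$, which is bounded by $CZ/\varepsilon$. After a step its value is at least
$$\varphi\big(\varrho(y)/(\varepsilon l_s)+\tau v\cdot\nabla\varrho(y)\big)-\tilde O(Z\varepsilon).$$
Off $\mathsf H$ this is Taylor's formula. On $\mathsf H$ it follows from (4.2) and $\varphi\ge0$. By convexity, the drift is at least $c1_{\{z\le Z\}}-\tilde O(Z\varepsilon)$. Summation gives
$$E\,\#\{n:z_n\le Z\}\lesssim Z/\varepsilon .$$
This bound is trivial for $Z\ge c/\varepsilon$, and Lemma 4.2(3) extends it to $\varepsilon^{1/2}\le Z\le1$. Summing over dyadic $Z$ gives the first claim. The bound for bad steps then follows from Lemma 4.2(2).

*Assertion 2.* Extend $k_s$ to a non-negative function $\hat k$, bounded in $C^2(\overline\Omega_s)$. Apply Lemma 4.3 to $w=k-k_\bullet$, for which we may take $\mathcal E\lesssim\varepsilon$. Since $k=(1-R1)+RA'k$, on $I_s$ we have
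$$RAw-w=k_s-(1-R1)-(1-\delta)Rk_\bullet .$$
The drift of $\hat k$ is $E1_{\mathsf H}(Rk_\bullet-k_s)+\tilde O(\varepsilon)$ at near points, and $\tilde O(\varepsilon^2)$ at far points. By assertion 1, all these errors add up to $\tilde O(1)$. So, up to such errors, the bounded function $\hat k+\Psi_w$ has drift
$$E1_{\mathsf H}\big(\delta Rk_\bullet-(1-R1)\big).$$
The expected sum of $1_{\mathsf H}(1-R1)$ is at most $1$, because the particle is killed at most once. Hence
$$E\sum1_{\mathsf H}\,Rk_\bullet\lesssim1. \tag{4.7}$$

Now let $\psi(z)=25L^2-(3L-z)_+^2$. This function is concave, non-negative for $z\ge-2L$, and constant for $z\ge3L$. By (4.2) and concavity, the drift of $\hat k\,\psi(z)$ is at most
$$-c\,k_s(\bar y)1_{\{z\le2L\}}+25L^2E1_{\mathsf H}Rk_\bullet+\tilde O\big(\varepsilon1_{\{z\le5L\}}+\varepsilon^2\big).$$
Summing and using (4.7) proves assertion 2.

*Assertion 3.* For $r=\ell L$ let
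$$\theta(t,y)=\frac r{\sqrt{t+r^2}}\exp\Big(-\frac{\varrho(y)^2}{4D_s(t+r^2)}\Big),\qquad y\in\overline\Omega_s. \tag{4.8}$$
On $\Gamma$ its two traces agree and its gradient vanishes. So its drift at near points is at most $\tilde O(\varepsilon^2/r^2)$.

As a function of $\varrho$, it solves the one-dimensional heat equation. This gives $|(D_s\Delta-\partial_t)\theta|\le Cr/(t+r^2)$. At far points, Taylor's formula bounds the drift by
$$\tilde O\Big(\frac{\varepsilon^2r}{t+r^2}+\frac{\varepsilon^3r}{(t+r^2)^2}\Big)=\tilde O\Big(\frac{\varepsilon^2r}{t+r^2}\Big).$$
Since $\theta(t_0,y_0)\le Cr$, we obtain $E\theta(t_N,y_N)\lesssim r+\varepsilon/r^2\lesssim\varepsilon^{1/3}$. On the event in question, $\theta(t_N,y_N)\ge c$. ∎

### 4.4. The test function

Fix $f\in C_c^\infty((\mathbb R^d\setminus\Gamma)\times\mathbb S)$ with $|f|\le1$. Put $\bar f=\int f\,dv$ and $u(t,y)=E_y\bar f(Y^\varepsilon_t)$.

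Extend $\chi_s$ into $\Omega_s$ so that it vanishes at distance $\ell$ from $\Gamma$ and beyond, keeping the bounds of Lemma 2.2. Let
$$U=u-\varepsilon\chi_s\cdot\nabla u\quad\text{on }\overline\Omega_s .$$
On $\Gamma$ write $g_s=\nabla u_s$, and define
$$W=\sum_r\big(P_rU_r+\varepsilon B_r\cdot g_r\big),\qquad w=W-\lambda_\bullet W,\qquad\Phi=U+\Psi_w .$$

By the definition of $G$, we have $W=RA'W+\delta RU_\bullet+\varepsilon\sum_rj_r\cdot g_r$. By (1.1) and (2.2),
$$\begin{aligned}e_s:=\lambda_sW-U_s&=-(a_s+k_s)U_s+a_sU_{-s}+\varepsilon b_{ss}\cdot g_s+\varepsilon b_{s,-s}\cdot g_{-s}\\&=\varepsilon(b_{s,-s}-a_s\chi_{-s})\cdot g_{-s}=\varepsilon^{5/3}\chi_{-s}\cdot g_{-s}=O(\varepsilon^{4/3}).\end{aligned}$$
This cancellation is the reason for the choice (2.2). Since $RAw=RA'W-(1-\delta)R(\lambda_\bullet W)$, the last two identities give
$$RAw-w+RU_\bullet-U_\bullet+\varepsilon\sum_rj_r\cdot g_r=e_\bullet-(1-\delta)Re_\bullet=O(\varepsilon^{4/3}). \tag{4.9}$$

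**Lemma 4.5.** *For this $w$, for $t\ge2\ell^2$ and near $y$, the choice in (4.6) can be made so that*
$$\mathcal E(t,y)\lesssim\mathcal E^*(y):=\varepsilon^{2/3}1_{\{z\le2L,\ k_s(\bar y)\ge\varepsilon^{1/2}\}}+\frac{\varepsilon^{7/6}}{\max(z,\varepsilon^{1/2})}.$$

*Proof.* Put $J=u_s-u_{-s}$. On $I_s$,
$$W=u_s-aJ-ku_s+\varepsilon\sum_r(B_r-P_r\chi_r)\cdot g_r .$$
The first term does not contribute to $w$. By Proposition 4.1, the last term is $O(\varepsilon^{2/3})$, and it varies by $\tilde O(\varepsilon^{4/3})$ over the neighbourhood that defines $\rho$. On that neighbourhood $u_\pm$ vary by $\tilde O(\varepsilon^{2/3})$. Hence $\sup\rho\lesssim\varepsilon^{2/3}$. This proves the lemma when $k_s\ge\varepsilon^{1/2}$ or $z\le\varepsilon^{1/2}$.

Suppose now that $k_s<\varepsilon^{1/2}$ and $z>\varepsilon^{1/2}$. Condition (1.1) says that
$$a_sJ=\varepsilon\beta_s\cdot g_s-k_su_s. \tag{4.10}$$
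So $a_s|J|\lesssim\varepsilon^{1/2}$, and since $|J|\le2$, also $\sqrt{a_s}|J|\lesssim\varepsilon^{1/4}$. It follows that $\lambda_s|w|\lesssim\varepsilon^{1/2}$. Splitting the integral at $\mu=\varepsilon^{1/4}$, we get $\int_{I_s}|w|\,dv\lesssim\varepsilon^{1/4}$.

Let $\Theta\lesssim\varepsilon^{2/3}$ be the oscillation of $J$ over the neighbourhood. Taking differences in (4.10) and using (2.3), we find
$$a_s\Theta\lesssim\varepsilon\sqrt{a_s}\,|J|+\varepsilon\sqrt{k_s}+\varepsilon^{2/3}k_s+\varepsilon^{4/3}\lesssim\varepsilon^{7/6}.$$
By (2.3) again, the oscillation of $W-u_s$ at the direction $v$ is
$$\lesssim\varepsilon\sqrt{a(v)}\,|J|+a(v)\Theta+\varepsilon\sqrt{k(v)}+\varepsilon^{2/3}k(v)+\varepsilon^{4/3}.$$
Integrating against $\lambda_s$ and using Jensen's inequality gives $\lambda_s\rho\lesssim\varepsilon^{7/6}$. The second choice in (4.6) is therefore $\lesssim\varepsilon^{7/6}/z$. ∎

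**Lemma 4.6.** *For $t\ge3\ell^2$, the drift of $\Phi$ is $\tilde O\big(\mathcal E^*(y)+E\mathcal E^*(y^+)+\varepsilon^3t^{-3/2}\big)$.*

*Proof.* Let $y$ be near, and consider the affine function $\mathsf a(y_1)=U(t,y)+\nabla u(t,y)\cdot(y_1-y)$. Then $E\,\mathsf a(y+\varepsilon l_s\tau v)=U(t,y)$. By Proposition 4.1, the following statements hold up to $\tilde O(\varepsilon^2\ell^{-2})=\tilde O(\varepsilon^{4/3})$, apart from bad steps.

- Off $\mathsf H$, we have $U(t^+,y^+)=\mathsf a(y+\varepsilon l_s\tau v)$.
- Given a hit, the mean of $\mathsf a(y+\varepsilon l_s\tau v)$ is $(U_s+\varepsilon l_sv\cdot g_s)(t',x')$, by the lack of memory of $\tau$.
- Given a hit and $v'\in O_r$, the mean of $U(t^+,y^+)$ is $(U_r+\varepsilon l_rv'\cdot g_r)(t',x')$.

Together with Lemma 4.2(2), they show that the drift of $U$ is
$$E1_{\mathsf H}\Big(RU_\bullet-U_\bullet+\varepsilon\sum_rj_r\cdot g_r\Big)(t',x',v)+\tilde O(\mathcal E^*(y)).$$
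Add Lemma 4.3, and use (4.9) and Lemma 4.5. This proves the claim for near $y$.

Let $y$ be far, at distance $r$ from $\Gamma$. The drift of $\Psi_w$ is negligible. In the Taylor expansion of $u$, the first-order spatial term has mean zero. The terms of parabolic order two add up to $\varepsilon^2\sigma_s^{-1}(D_s\Delta u-\partial_tu)=0$.

If $r\le2\ell$, Proposition 4.1 and interior estimates bound the derivatives of $u$ of parabolic order $i\ge2$ by $\tilde O(\ell^{-2}r^{2-i})$. So the remainder is $\lesssim\varepsilon^3\ell^{-2}/r\lesssim\varepsilon^{4/3}/z$. The drift of $\varepsilon\chi_s\cdot\nabla u$ obeys the same bound, by Lemma 2.2, since its first-order spatial term also has mean zero.

If $r>2\ell$, then $U=u$ along the step. Interior estimates give a remainder
$$\lesssim\varepsilon^3(r^{-3}+t^{-3/2})\lesssim\varepsilon^{4/3}/z+\varepsilon^3t^{-3/2}.\qquad∎$$

### 4.5. Conclusion

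By Lemma 4.4,
$$E\sum\mathcal E^*(y_n)\lesssim\varepsilon^{2/3}\varepsilon^{-1/2}+\varepsilon^{7/6}\varepsilon^{-1}=2\varepsilon^{1/6}.$$
Also $\mathcal E^*(y_N)\le2\varepsilon^{2/3}$ and $E\sum\varepsilon^3t_n^{-3/2}\lesssim\varepsilon/\ell$. Since $\Phi(t_0,y_0)=u(t,x)+\tilde O(\varepsilon^{2/3})$, Lemma 4.6 gives
$$E\Phi(t_N,y_N)=u(t,x)+\tilde O(\varepsilon^{1/6}). \tag{4.11}$$

By Lemma 4.4, we may disregard bad steps and the event $\operatorname{dist}(y_N,\Gamma)\le\ell L$. Outside that event, $\Phi(t_N,y_N)=u(t_N,y_N)$. By exponential maximal inequalities, neither process started at $y_N$ reaches $\Gamma$ in time $t_N\le3\ell^2$, except with negligible probability. It remains to compare the two free motions over this time.

Condition on the scattering times, and let $\tau_1,\dots,\tau_M$ be the lengths of the completed flights, in mean free paths. Apart from a negligible event, the following hold: $M\asymp\varepsilon^{-4/3}$; all flights have length at most $L$; at least $cM$ of the $\tau_j$ lie in $[1,2]$; and
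$$\varepsilon^2l_s^2\sum\tau_j^2/d=2D_st_N\big(1+\tilde O(M^{-1/2})\big).$$

The characteristic function $\varphi(|\xi|)$ of $dv$ satisfies $\varphi(r)=1-r^2/(2d)+O(r^4)$. Because $d\ge2$, it also satisfies $|\varphi(r)|<1$ for $r>0$ and $|\varphi(r)|\le Cr^{-1/2}$. Put $x_j=\tau_j/(\sum\tau_i^2)^{1/2}\lesssim M^{-1/2}$. For $|\xi|\le c/\max x_j$,
$$\Big|\prod_j\varphi(x_j|\xi|)-e^{-|\xi|^2/(2d)}\Big|\lesssim M^{-1}|\xi|^4e^{-c|\xi|^2}.$$
For larger $|\xi|$, the factors with $\tau_j\in[1,2]$ make the $L^2$ norm of the product negligible. By Plancherel's theorem, the density of $\sum x_jv_j$ is within $\tilde O(1/M)$ of the Gaussian density in $L^2$. The same is then true in $L^1$, since both have negligible mass outside the ball of radius $L$.

The final direction is uniform and independent of the earlier ones, and the final flight shifts the position by $\tilde O(\varepsilon)$. This shift and the error in the variance change the Gaussian law by $\tilde O(\varepsilon^{2/3})$ in total variation. So, given $(t_N,y_N)$, the mean of $f(X^\varepsilon_t,V^\varepsilon_t)$ is $u(t_N,y_N)+\tilde O(\varepsilon^{2/3})$.

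With (4.11), this gives $E_{x,v}f(X^\varepsilon_t,V^\varepsilon_t)=u(t,x)+\tilde O(\varepsilon^{1/6})$, uniformly in $f$. Theorem 3.1 is proved. ∎

## 5. A limit theorem: permeable interface without killing

We say that the kinetic process *converges to* $Y$ if, for all $t>0$, $x\notin\Gamma$ and $v\in\mathbb S$, the law of $(X_t^\varepsilon,V_t^\varepsilon)$ tends in total variation to $P_x(Y_t\in\cdot)\otimes dv$. In this section and the next, all kernels satisfy (A1) and (A2).

For $v'\in O_s$, with tangential part $v'_{\tan}$, put
$$\mathbf h(v')=v'_{\tan}+\frac{H(\mu')}{\sqrt d}\,n_s .$$

**Theorem 5.1.** *Let $R$ be independent of $\varepsilon$, with $R1=1$. Suppose that at every point of $\Gamma$, and from either side, transmission is possible for a set of directions of positive measure. Then $AR$ has a unique invariant probability $\varpi_x$ on $O$. The kinetic process converges to the $Y$ for which $u=E_\cdot f(Y_t)$ solves $\partial_tu_s=D_s\Delta u_s$ with*
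$$u_+=u_-,\qquad\sum_{s=\pm}l_s\Big(\int_{O_s}\mathbf h\,d\varpi_x\Big)\cdot\nabla u_s=0\quad\text{on }\Gamma. \tag{5.1}$$

Condition (5.1) describes a diffusion with a membrane in the sense of Portenko [19]. The normal components of the two vectors give the skewness. Their tangential components give a drift along $\Gamma$, proportional to the local time.

*Proof.* Here $k_\pm=0$ and $a_\pm\ge c>0$. Since $RA=RA'+\delta\sum_rR1_{O_r}\otimes\lambda_r$, every invariant measure of $RA$ has the form $(q_+\lambda_++q_-\lambda_-)G$. Invariance is then equivalent to $q_+a_+=q_-a_-$. So $\pi=(a_-\lambda_++a_+\lambda_-)G$ is the only one up to a factor, and $\varpi_x$ is proportional to $\pi R$.

By (2.2), $a_{-s}\beta_s$ converges uniformly to $a_{-s}b_{ss}+a_sb_{-s,s}=\pi j_s$. By (2.1),
$$\int(\mu+\mu')A(v',dv)=H(\mu')\int_{I_s}\mu H(\mu)\,dv=\frac{H(\mu')}{\sqrt d}.$$
As $A(v',\cdot)$ is symmetric about the normal, it follows that $v'-\int vA(v',dv)=\mathbf h(v')$. Since $\pi=(\pi R)A$, we conclude that $\pi j_s=l_s\int_{O_s}\mathbf h\,d(\pi R)$.

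Let $u^\varepsilon=E_\cdot f(Y_t^\varepsilon)$ with $f\in C_c^\infty(\mathbb R^d\setminus\Gamma)$. Itô's formula gives $|u^\varepsilon-f|\le Ct$. Proposition 4.1 now applies with any fixed $\ell$. So for $t>0$ the functions $u^\varepsilon$ and their gradients are locally precompact, up to $\Gamma$. By (1.1),
$$u^\varepsilon_+-u^\varepsilon_-=O(\varepsilon),\qquad\sum_sa_{-s}\beta_s\cdot\nabla u^\varepsilon_s=0 .$$
Thus every limit point satisfies (5.1).

Bounded solutions of this problem are unique, by the maximum principle. Indeed, add a small multiple of $\varrho-Ct$ to the difference of two solutions, and penalise infinity as usual. The left side of the second condition in (5.1) becomes strictly positive. This is impossible at a maximum on $\Gamma$, where the tangential derivatives vanish and both inward derivatives are non-positive. Hence $u^\varepsilon$ converges.

The densities of $Y^\varepsilon_t$ solve heat equations in $\Omega_\pm$ and have mass at most $1$. So they are locally equicontinuous, and converge locally uniformly. Itô's formula applied to (4.8), with $r$ now arbitrary and small, gives
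$$P(\operatorname{dist}(Y_t^\varepsilon,\Gamma)\le r)\le Cr\log(1/r).$$
No mass escapes to infinity, since $Y^\varepsilon$ is a Brownian motion outside a ball. The densities therefore converge in $L^1$, and Theorem 3.1 completes the proof. ∎

**Remark 5.2.** Suppose that the particle is transmitted with probability $p$ from $\Omega_-$ and with probability $q$ from $\Omega_+$. Suppose also that it leaves on side $s$ with a law $\nu_s$ that is symmetric about the normal and independent of the incoming direction. Then $\varpi_x$ is proportional to $p\nu_++q\nu_-$, and the second condition in (5.1) becomes
$$p\,l_+\,\nu_+(H)\,\partial_{n_+}u_+=q\,l_-\,\nu_-(H)\,\partial_{n_+}u_- .$$
For $l_+\nu_+(H)=l_-\nu_-(H)$ this is the backward condition of [5]. But $H$ is strictly increasing. So even for $p=q$ and identical media, an interface that emits at different angles on its two sides is skew.

**Remark 5.3.** Since $|v'_{\tan}|<1$ and $H\ge1$, every average of $\mathbf h$ over $O_s$ makes an angle smaller than $\arctan\sqrt d$ with $n_s$. For $d=3$ this angle is $60^\circ$. The bound is sharp: concentrate the emission near one almost tangential direction, and recall that $H(0+)=1$.

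## 6. Limit theorems: rare crossings and killing

**Theorem 6.1.**

**(a)** *Let $R=(1-\varepsilon)R^0+\varepsilon R^1$, where $R^0$ and $R^1$ are fixed and $R^0(v,O_s)=1$ on $I_s$. Let $\pi_s$ be the invariant probability of $R^0A$ on $I_s$. The kinetic process converges to the diffusion with the conditions*
$$l_s\Big(\int\mathbf h\,d(\pi_sR^0)\Big)\cdot\nabla u_s=\pi_s(R^11_{O_{-s}})\,(u_s-u_{-s})+\pi_s(1-R^11)\,u_s .$$

**(b)** *Let $R$ be fixed, with $a_+k_-+a_-k_++k_+k_->0$ on $\Gamma$. The kinetic process converges to the Brownian motion with generator $D_s\Delta$, killed on hitting $\Gamma$.*

**(c)** *Let $R$ be fixed, with no transmission. In $\Omega_s$ the kinetic process converges to the Brownian motion reflected along $b_{ss}$ and killed on hitting the relatively open set $\{k_s>0\}\subset\Gamma$. No regularity of this set is required.*

The limit in (a) is an oblique version of Lejay's snapping out Brownian motion [20], with killing. The condition in (b) is the analogue of the condition $pq_0+qp_0+p_0q_0\neq0$ of [5].

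*Proof.* (a) Let $G^0$ correspond to $R^0$. Then $\lambda_sG^0=\pi_s/\delta$. Expanding $G$ in $\varepsilon$, we find that, uniformly on $\Gamma$ and with bounded $C^2$ norms,
$$\frac{\delta a_s}\varepsilon\to\pi_s(R^11_{O_{-s}}),\qquad\frac{\delta k_s}\varepsilon\to\pi_s(1-R^11),\qquad\delta\beta_s\to l_s\int\mathbf h\,d(\pi_sR^0).$$
For the last limit, note that $\chi_s=O(\varepsilon^{1/3})$, and compute $\pi_sj_s$ as in Section 5. Proposition 4.1 applies with any fixed $\ell$. Compactness, the maximum principle and the passage to total variation work as in the proof of Theorem 5.1.

(b) The assumed quantity is the determinant of the right side of (1.1), viewed as a linear map of $(u_+,u_-)$. By Proposition 4.1 with $\ell=\varepsilon^{1/3}$, we get $|u^\varepsilon_\pm|\le C\varepsilon^{2/3}$ on $\Gamma$ for $t\ge\ell^2$. For $t\le\ell^2$ the same bound follows from $|u^\varepsilon-f|\le Ct$. By the maximum principle, $u^\varepsilon$ converges to the solution of the Dirichlet problem. We conclude as before.

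(c) Here $a_\pm=0$ and $\chi_\pm=0$, so $\beta_s=b_{ss}$ does not depend on $\varepsilon$. Thus $Y^\varepsilon$ is one fixed reflected Brownian motion, which survives up to time $t$ with conditional probability
$$\exp\Big(-\varepsilon^{-1}\int_0^tk_s\,d\mathcal L\Big).$$
This weight decreases to the indicator of $\{\int_0^tk_s\,d\mathcal L=0\}$. The local time grows immediately after $\Gamma$ is hit, and the process is almost surely off $\Gamma$ at time $t$. So this event almost surely coincides with the event that $\{k_s>0\}$ has not been hit by time $t$. Dominated convergence and Theorem 3.1 finish the proof. ∎
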